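\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\ot{\otimes}
\newcommand\eps{\varepsilon}
\newcommand\ttt{{\rm t}}
\newcommand\av{\mathsf M}
\newcommand\proj[1]{|#1\ran\lan #1|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\spr}{spr}

\begin{document}

\title[Decomposability and Schmidt numbers]{Decomposability of $(p,q,r)$-positive bi-linear maps and Schmidt numbers of PPT states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a PPT state on $\mathbb C^d\ot\mathbb C^d$ has Schmidt number at most $d-1$ for every $d\ge5$. Together with the known cases $d\le4$, this settles a conjecture of Christandl, M\"uller-Hermes and Wolf. It follows that $(a,b,ab-1)$-positive bi-linear maps from $M_a\times M_b$ into $M_{ab}$ are decomposable, and so are $(d-1)$-positive linear maps on $M_d$. On the other hand, for each $d\ge5$ we obtain an indecomposable bi-linear map on $M_d$ which is $(p,q,r)$-positive for all $p,q,r\le d$ with $p+q+r\le 3d-2$.
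\end{abstract}

\maketitle

\section{Introduction}

Positive maps detect entanglement, and the degree of positivity of a map determines how much entanglement it certifies. Han and Kye \cite{HK} developed this principle for three parties. They introduced $(p,q,r)$-positive bi-linear maps, and proved that these are exactly the witnesses against Schmidt number at most $(p,q,r)$. Their duality theorem does not tell when such a witness detects a state with positive partial transposes (PPT). Their three qubit witnesses for genuine entanglement never do so, being decomposable, and they asked for which triplets decomposability is automatic \cite[Section 7]{HK}. In this paper we approach that question from both sides.

The question is already difficult when one system is trivial. Positive maps on $M_2$ are decomposable \cite{stormer}. The corresponding statement for $2$-positive maps on $M_3$, conjectured in \cite{SBL} and recalled in \cite{HK}, was proved by Yang, Leung and Tang \cite{YLT}. Christandl, M\"uller-Hermes and Wolf \cite{CMW} stated the general conjecture that no PPT state on $\mathbb C^d\ot\mathbb C^d$ has Schmidt number $d$. The case $d=4$ was recently obtained by Lee \cite{lee}, and independently by Diebra, Romero-Pallej\`a and Sanpera \cite{DRS}. The proofs for $d=3,4$ reduce the problem to separability of $2\ot3$ PPT states, and the conjecture was left open for every $d\ge5$. In the other direction, Johnston and Lovitz \cite{JL} constructed PPT states with Schmidt number at least $d-\lfloor\sqrt{2d-1}\rfloor$.

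Our main result, Theorem \ref{main}, proves the conjecture for all $d\ge5$. A counterexample would give a space of matrices with small spectral radii. We play this against the PPT condition by counting positive eigenvalues of twisted flip operators. A first count shows that one matrix in the space must dominate, with spectrum split into two clusters. Averaging over a circle which separates the clusters gives a sharper count, and a contradiction. By duality, $(a,b,ab-1)$-positive bi-linear maps from $M_a\times M_b$ into $M_{ab}$ are decomposable.

For three systems of the same dimension $d\ge5$, we show that no nontrivial triplet forces decomposability, except possibly $(d-1,d,d)$ and its permutations. Genuine entanglement with positive partial transposes is known to exist \cite{PM,HaK}, and Huber, Lami, Lancien and M\"uller-Hermes \cite{HLLM} asked how large its Schmidt number can be. Our examples show that the maximum is $d-1$ or $d$ for every $d\ge3$.

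Section 2 recalls the duality and gives a normal form for a possible counterexample. We prove two inequalities for PPT states in Section 3, estimate their terms in Section 4, and deduce the main theorem in Section 5. Section 6 contains the tri-partite examples, and the last section lists what remains open.

We write $M_A,M_B,M_C$ for the matrix algebras of sizes $a,b,c$. States are not normalized. Partial transposes are denoted by $\Gamma_A,\Gamma_B,\Gamma_C$, and by $\Gamma$ for the second factor of a bi-partite system. For $X=[x_{ij}]\in M_d$, we put $|X\ran=\sum x_{ij}|i\ran|j\ran$, and $\spr X$ is the spectral radius. The flip on $\mathbb C^d\ot\mathbb C^d$ is $F$, and $\av$ denotes the mean of a function over $[0,2\pi]$.

\section{Duality and a normal form}

A bi-linear map $\phi:M_A\times M_B\to M_C$ is \emph{$(p,q,r)$-positive} if the matrix $V[\phi(x_{ij},y_{k\ell})]V^*$ is positive for all $[x_{ij}]\in M_p(M_A)^+$, $[y_{k\ell}]\in M_q(M_B)^+$ and scalar $r\times pq$ matrices $V$. Its Choi matrix is
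$$
C_\phi=\sum |i\ran\lan j|\ot|k\ran\lan\ell|\ot\phi(|i\ran\lan j|,|k\ran\lan\ell|).
$$
We write $\SR(\xi)\le(p,q,r)$ if $\xi$ lies in a tensor product of three subspaces of dimensions at most $p,q,r$. The matrices $\proj{\xi}$ for such $\xi$ generate a closed convex cone $\mathbb S_{p,q,r}$.

\begin{theorem}[{\cite[Theorem 5.1]{HK}}]\label{dual}
A bi-linear map $\phi$ is $(p,q,r)$-positive if and only if $\tr(C_\phi\varrho^\ttt)\ge0$ for every $\varrho\in\mathbb S_{p,q,r}$.
\end{theorem}

Following \cite{HK}, we call $\phi$ \emph{completely positive} if $C_\phi\ge0$, and \emph{decomposable} if
$$
C_\phi=Q_0+Q_1^{\Gamma_A}+Q_2^{\Gamma_B}+Q_3^{\Gamma_C},\qquad Q_i\ge0 .
$$
A tri-partite state is \emph{fully PPT} if its three partial transposes are positive. Such a state has nonnegative pairing with every decomposable map.

A state in $M_d\ot M_d$ has Schmidt number at most $d-1$ if and only if it belongs to the closed convex cone generated by $\proj X$ with $X$ singular.

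\begin{proposition}\label{normal}
Let $d\ge2$, and suppose that some PPT state in $M_d\ot M_d$ has Schmidt number $d$. Then there are $X_1,\dots,X_n\in M_d$ and $h_1\ge\dots\ge h_n>0$ such that
\begin{equation}\label{state}
\proj I+\sum_{k=1}^nh_k\proj{X_k}\quad\text{is PPT},
\end{equation}
and
\begin{equation}\label{ball}
\sum_{k=1}^nh_k=1,\qquad \spr\Big(\sum_{k=1}^nz_kX_k\Big)<\|z\|\quad(0\ne z\in\mathbb C^n).
\end{equation}
\end{proposition}

\begin{proof}
Let $\varrho$ be such a state. By separation, there is a Hermitian $W$ with $\tr W\varrho<0$ and $\lan X|W|X\ran\ge0$ for singular $X$. Adding a small multiple of the identity, we make the last inequality strict for $X\ne0$. Take an orthonormal basis $e_0,\dots,e_n$ of the range of $\varrho$ consisting of eigenvectors of $\varrho^{1/2}W\varrho^{1/2}$, and put $|Y_k\ran=\varrho^{1/2}e_k$. The $Y_k$ are linearly independent, and
$$
\varrho=\sum_k\proj{Y_k},\qquad \lan Y_k|W|Y_\ell\ran=w_k\delta_{k\ell},\qquad \sum_kw_k<0 .
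$$
Every two dimensional subspace of $M_d$ contains a nonzero singular matrix, so exactly one $w_k$ is nonpositive. After scaling $W$, we may assume that $w_0=-1$. Then $Y_0$ is invertible, and $n\ge1$ because $\proj{Y_0}$ is not PPT. We have $0<w:=\sum_{k\ge1}w_k<1$.

Put $h_k=w_k/w$ and $X_k=h_k^{-1/2}Y_0^{-1}Y_k$. Conjugating $\varrho$ by $Y_0^{-1}\ot I$ gives (\ref{state}). If $\lambda$ is an eigenvalue of $\sum z_kX_k$, then $-\lambda Y_0+\sum z_kh_k^{-1/2}Y_k$ is singular, and hence $|\lambda|^2\le w\|z\|^2$.
\end{proof}

\section{Two inequalities for PPT states}

This section does not use (\ref{ball}). If a Hermitian matrix $Z$ has at most $N$ positive eigenvalues, then
\begin{equation}\label{count}
\tr Z^2\ge 2t\tr Z-t^2N,\qquad t\ge0 .
\end{equation}
Indeed, $x^2\ge2tx-t^2$ for all real $x$, and $x^2\ge2tx$ for $x\le0$. For a PPT state $\varrho\in M_d\ot M_d$ and $R\in M_d$, we will apply this to
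$$
Z(R)=(\varrho^\Gamma)^{1/2}\,F(R\ot R^*)\,(\varrho^\Gamma)^{1/2}.
$$

\begin{lemma}\label{traces}
The matrix $Z(R)$ is Hermitian with at most $d(d+1)/2$ positive eigenvalues. For any decomposition $\varrho=\sum_k\proj{Y_k}$, we have
$$
\tr Z(R)=\sum_k|\tr Y_kR|^2,\qquad \tr Z(R)^2=\sum_{k,\ell}|\tr Y_kRY_\ell R|^2 .
$$
\end{lemma}

\begin{proof}
The first claim follows from $F(R\ot R^*)=(R\ot I)^*F(R\ot I)$. Since $(\proj Y)^\Gamma=(Y\ot Y^*)F$, we have
$$
\varrho^\Gamma F(R\ot R^*)=\sum_kY_kR\ot(RY_k)^*.
$$
Take the traces of this matrix and of its square.
\end{proof}

The symmetric matrix $[\tr Y_kRY_\ell R]$ attached to a decomposition is an analogue of the one used by Wootters \cite{wootters} for two qubits.

\begin{proposition}\label{first}
If {\rm(\ref{state})} holds, then
$$
\sum_{k,\ell=1}^nh_kh_\ell|\tr X_kX_\ell|^2\ge d^2\,\frac{d-1}{d+1}.
$$
\end{proposition}

\begin{proof}
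Denote the left side by $B$, and put $\mu=\sum h_k|\tr X_k|^2$. Then $\tr Z(I)=d^2+\mu$ and $\tr Z(I)^2=d^2+2\mu+B$. With $N=d(d+1)/2$ and $t=2d/(d+1)\ge1$, inequality (\ref{count}) reads $d^2+2\mu+B\ge td^2+2t\mu$.
\end{proof}

The number of positive eigenvalues can be reduced by averaging.

\begin{lemma}\label{circle}
Suppose that $K\in M_d$ has $d_+$ eigenvalues with positive real part and $d_-=d-d_+$ eigenvalues with negative real part. Put $R(\theta)=(\cos\theta\, I+i\sin\theta\, K)^{-1}$. Then $\av[F(R\ot R^*)]$ has exactly $\binom{d_++1}2+\binom{d_-+1}2$ positive eigenvalues.
\end{lemma}

\begin{proof}
Replacing $K$ by $VKV^{-1}$ changes $F(R\ot R^*)$ by a congruence with $V^{-1}\ot V^*$. So we may assume that $K=K_+\oplus K_-$ and $R=R_+\oplus R_-$ according to the two half-planes. We have
$$
2R^{-1}=e^{i\theta}(I+K)+e^{-i\theta}(I-K),
$$
and $(I\mp K_\pm)(I\pm K_\pm)^{-1}$ has spectral radius less than one. By the Neumann series, $R_+$ and $R_-^*$ contain only negative Fourier frequencies. Therefore $\av[R_+\ot R_-^*]=0$, and similarly $\av[R_-\ot R_+^*]=0$.

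There remain the two Hermitian blocks $F\,\av[R_\pm\ot R_\pm^*]$ on $\mathbb C^{d_\pm}\ot\mathbb C^{d_\pm}$. Let $\nu_j$ be the eigenvalues of $K_\pm$. Triangularizing both tensor factors, we see that $\av[R_\pm\ot R_\pm^*]$ has the eigenvalues
$$
\frac1\pi\int_{\mathbb R}\frac{dy}{(y+i\nu_j)(y-i\bar\nu_\ell)}=\pm\frac2{\nu_j+\bar\nu_\ell}\ne0 .
$$
Thus each block stays invertible as $K_\pm$ moves along the segment to $\pm I$, and its inertia is constant. At the end of the segment the block is the flip.
\end{proof}

Suppose that (\ref{state}) holds and that $X_1$ has no eigenvalue on the imaginary axis. We use Lemma \ref{circle} with $K=\sqrt{h_1}X_1$, and put
$$
m=d_+-d_-,\qquad U=R^{-1},\qquad f=\tr U'R,\qquad g_k=\tr X_kR ,
$$
where the prime denotes the derivative in $\theta$. Define
\begin{align*}
E_1&=\av\big[|f'|^2-4|f-\av f|^2\big],\\
E_2&=2\sum_{k\ge2}h_k\,\av\big[|g_k'|^2-2|g_k|^2\big],\\
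E_3&=\sum_{k,\ell\ge2}h_kh_\ell\,\av\big[|\tr X_kRX_\ell R|^2\big].
\end{align*}

\begin{proposition}\label{second}
Under these assumptions, we have
$$
E_1+E_2+E_3\ge\tfrac74(d^2+m^2)-\tfrac92d .
$$
\end{proposition}

\begin{proof}
The pair $(U,U')$ is a rotation of $(I,iK)$, so
$$
\proj I+h_1\proj{X_1}=\proj U+\proj{U'}.
$$
From $U''=-U$ and $R'=-RU'R$, we get $\tr U'RU'R=-d-f'$ and $\tr X_kRU'R=-g_k'$. Lemma \ref{traces} for the rotated decomposition gives
\begin{align*}
\tr Z(R)&=d^2+|f|^2+\sum_{k\ge2}h_k|g_k|^2,\\
\tr Z(R)^2&=d^2+2|f|^2+|d+f'|^2+2\sum_{k\ge2}h_k(|g_k|^2+|g_k'|^2)\\
&\qquad+\sum_{k,\ell\ge2}h_kh_\ell|\tr X_kRX_\ell R|^2 .
\end{align*}
The function $f$ is the logarithmic derivative of $\det U$, whose winding number is $m$. Hence $\av f=im$ and $\av f'=0$, and so
$$
\av\big[\tr Z(R)^2-6\tr Z(R)\big]=E_1+E_2+E_3-4(d^2+m^2).
$$
By Lemma \ref{circle}, the matrix $\bar Z=\av[Z(R)]$ has at most $N=(d^2+m^2)/4+d/2$ positive eigenvalues. By convexity and (\ref{count}) with $t=3$, the left side is at least $\tr\bar Z^2-6\tr\bar Z\ge-9N$.
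\end{proof}

\section{Estimates from the spectral radius}

Throughout this section, we assume that $d\ge5$ and that both (\ref{state}) and (\ref{ball}) hold, with $h_1$ the largest weight. Multiplying $X_1$ by a phase, we may assume that $\tr X_1^2\ge0$. Put
$$
h=h_1,\quad \eta=1-h,\quad s=d\eta,\quad \delta=d-\tr X_1^2,\quad \eps=1-\delta,\quad \alpha=h\eps .
$$

\begin{lemma}\label{param}
We have $h\ge2/3$, $s\le d/(d-1)$ and
$$
\alpha\ge\begin{cases}0.082+0.35s+0.146s^2,& d=5,\\ 0.42/d+0.45s,& d\ge6.\end{cases}
$$
\end{lemma}

\begin{proof}
Put $b_{k\ell}=d^{-1}\tr X_kX_\ell$, $\beta=b_{11}$ and $\beta_0=\sqrt{(d-1)/(d+1)}$. By (\ref{ball}), we have $|\sum b_{k\ell}z_kz_\ell|\le\|z\|^2$. The Takagi factorization shows that the symmetric matrix $[b_{k\ell}]$ is a contraction, so its rows have norm at most one. Proposition \ref{first} gives $\beta_0^2\le\sum h_kh_\ell|b_{k\ell}|^2\le h$, and so $h\ge2/3$. Since $h_k\le\eta$ for $k\ge2$, it also gives
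\begin{align*}
\beta_0^2&\le h^2\beta^2+2h\sum_{k\ge2}h_k|b_{1k}|^2+\eta\sum_{k\ge2}h_k(1-|b_{1k}|^2)\\
&\le h^2\beta^2+\eta^2+(2h-\eta)\eta(1-\beta^2)=(1-2\eta)^2\beta^2+2h\eta .
\end{align*}
As $(1-2\eta)^2=1-4h\eta$, this says that
\begin{equation}\label{beta}
(1-2\eta)^2(2\beta^2-1)\ge2\beta_0^2-1=\frac{d-3}{d+1}.
\end{equation}
From $\beta\le1$ we get $h\eta\le1/(d+1)$, and then $\eta\le1/(d-1)$ because $h\ge\beta_0^2$.

Next, put
$$
\eps_0=d\beta_0-d+1,\qquad \kappa=\frac{2(d-3)}{(d+1)(1+\beta_0)} .
$$
By (\ref{beta}), we have $\beta^2-\beta_0^2\ge\frac{d-3}{d+1}\cdot\frac{2h\eta}{(1-2\eta)^2}$, and hence $\eps-\eps_0=d(\beta-\beta_0)\ge\kappa hs/(1-2\eta)^2$. Since $h/(1-2\eta)\ge1+\eta$, it follows that
$$
\alpha\ge\eps_0(1-s/d)+\kappa s(1+2s/d).
$$
For $d=5$, we have $\eps_0>0.082$ and $\kappa>0.367$, which gives the claim. For $d=6$ we have $\kappa>0.464$, and for $d\ge7$ we have $\kappa\ge1/2$. Finally, $\eps_0$ is the positive root of $x(2d-2+x)=\frac{d-1}{d+1}$. For $d\ge6$ and $x=0.42/d$, the left side is less than $0.85\frac{d-1}d<\frac{d-1}{d+1}$. Thus $\eps_0>0.42/d$, and the claim follows from $0.464-0.42/36>0.45$.
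\end{proof}

In particular, $0<\alpha\le\eps\le1$. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $X_1$. They lie in the open unit disc, and $\sum_j(1-\re\lambda_j^2)=\delta$. Therefore
\begin{equation}\label{cluster}
\re\lambda_j^2\ge\eps>0,\qquad j=1,\dots,d,
\end{equation}
and Proposition \ref{second} applies. We bound its three terms in turn.

\begin{lemma}\label{E1}
We have $\alpha^{3/2}E_1\le\frac12(1+s-\eta-\alpha/2)^2$.
\end{lemma}

\begin{proof}
On smooth $\pi$-periodic functions $u=\sum u_je^{2ij\theta}$, the quadratic form
$$
Q(u)=\av\big[|u'|^2-4|u-\av u|^2\big]=4\sum_{j\ne0}(j^2-1)|u_j|^2
$$
is positive semi-definite. We have $E_1=Q(f)$, and $f$ is the sum of the logarithmic derivatives $f_\nu$ of $\cos\theta+i\nu\sin\theta$ over the eigenvalues $\nu$ of $\sqrt hX_1$.

Fix such a $\nu$, and put $\gamma=\re\nu^2\in[\alpha,1]$. To estimate $Q(f_\nu)$, we may assume that $\xi=\re\nu>0$, by reversing $\theta$ if necessary. With $\zeta=(\nu-1)/(\nu+1)$, we have $f_\nu=i+2i\sum_{j\ge1}\zeta^je^{-2ij\theta}$. Writing $x=|\zeta|^2$, we obtain
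$$
Q(f_\nu)=\frac{16x^2(3-x)}{(1-x)^3}=4(t-1)^2(t+2),\qquad t=\frac{1+x}{1-x}=\xi+\frac{1-\gamma}{2\xi}.
$$
Here $\gamma\le\xi^2\le(1+\gamma)/2$. Since $t$ is convex in $\xi$ and $Q(f_\nu)$ increases with $t\ge1$, it suffices to consider the two endpoints. If $\xi^2=\gamma$, then
$$
Q(f_\nu)=\frac{(1-\xi)^4(1+4\xi+\xi^2)}{2\xi^3}\le\frac{(1-\gamma)^2}{2\gamma^{3/2}},
$$
because $(1-\xi)^2(1+4\xi+\xi^2)\le(1+\xi)^2$ on $[0,1]$. If $\xi^2=(1+\gamma)/2$, then $t^2=2/(1+\gamma)$ and
$$
Q(f_\nu)\le3(t^2-1)^2\le\frac{3(1-\gamma)^2}{4\gamma}.
$$
Now $3\sqrt\gamma\le2+\gamma$, and $(2+\gamma)\gamma^{-3/2}$ is decreasing. So in all cases
$$
Q(f_\nu)\le(1-\gamma)^2\,\frac{2+\alpha}{4\alpha^{3/2}}\le(1-\gamma)^2\,\frac{(1+\alpha/4)^2}{2\alpha^{3/2}}.
$$
The numbers $1-\gamma$ add up to $d-h(d-\delta)=1+s-\eta-\alpha$. Since $s-\eta\le1$, we have $(1+\alpha/4)(1+s-\eta-\alpha)\le1+s-\eta-\alpha/2$. The triangle inequality for $\sqrt Q$ completes the proof.
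\end{proof}

In the next two lemmas, we use the polar coordinates
\begin{equation}\label{polar}
(\cos\theta,\sqrt h\sin\theta)=\rho\,(\cos\tau,\sin\tau),
\end{equation}
for which $\rho^2\ge h$ and $d\theta=h^{-1/2}\rho^2d\tau$.

\begin{lemma}\label{E2}
We have $\alpha^{3/2}E_2\le2\sqrt2\,s(1-\alpha)^2$.
\end{lemma}

\begin{proof}
Fix $k\ge2$, and write $X=X_1$, $Y=X_k$ and $L(\omega)=\tr Y(I-\omega X)^{-1}$. Let $|\omega|=1$ and $t\in\mathbb C$. An eigenvalue $\mu$ of $(\omega X+tY)(I-\omega X)^{-1}$ is also an eigenvalue of $(1+\mu)\omega X+tY$. So (\ref{ball}) gives $1+2\re\mu+|t|^2\ge0$. Summing over $\mu$ and taking $t=-\overline{L(\omega)}/d$, we get
$$
|L(\omega)|^2\le d\sum_j\frac{1-|\lambda_j|^2}{|1-\omega\lambda_j|^2}.
$$
Multiply by $|1-\omega^2|^2=2-2\re\omega^2$ and average over the circle. By the Poisson formula, $\|(1-\omega^2)L\|^2\le2d\delta$ in the Hardy space $H^2$. Now
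$$
(1-\omega^2)L=\tr Y+\omega\tr YX-\omega^2G,\qquad G(\omega)=\tr Y(I-X^2)(I-\omega X)^{-1},
$$
and so $\|G\|^2\le2d\delta$.

The function $G$ belongs to the model space
$$
\mathcal K=\{P(\omega)/\det(I-\omega X):\ P\text{ a polynomial},\ \deg P<d\}\subset H^2 .
$$
The backward shift $Tu=(u-u(0))/\omega$ preserves $\mathcal K$. It acts on numerators by a companion matrix with eigenvalues $\lambda_1,\dots,\lambda_d$. Hence
$$
\delta=\re\tr(I-T^2)=\tr(I-T^*T)+2\tr(\im T)^2 .
$$
For a unit vector $u\in\mathcal K$, we have $\lan u|(I-T^*T)|u\ran=|u(0)|^2\ge0$. With $\sigma=\lan u|\im T|u\ran$, it follows that $|u(0)|^2+2\sigma^2\le\delta$. Thus evaluation at $0$ has norm at most $\sqrt\delta$ on $\mathcal K$, and for real $y$ we have
$$
\|(y+iT)u\|^2=y^2+1-|u(0)|^2-2y\sigma\ge\eps+y^2/2 .
$$
Consider the rational function
$$
v(y)=\tr Y(I-X^2)(y+iX)^{-1}=\big((y+iT)^{-1}G\big)(0),
$$
where the two expressions agree because their expansions at infinity do. The preceding bounds give
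\begin{equation}\label{vprime}
|v'(y)|^2\le\frac{2d\delta^2}{(\eps+y^2/2)^2},\qquad y\in\mathbb R .
\end{equation}

Put $\Phi(x_1,x_2)=\tr Y(x_1+ix_2X)^{-1}$ on $\mathbb R^2\setminus\{0\}$, and $g(\tau)=\Phi(\cos\tau,\sin\tau)$. The identity $I=(\cos^2\tau+\sin^2\tau\,X^2)+\sin^2\tau\,(I-X^2)$ yields
$$
g(\tau)=\cos\tau\tr Y-i\sin\tau\tr YX+\sin\tau\;w(\tau),
$$
where $w(\tau)=v(\cot\tau)$ is smooth and periodic. The frequencies $\pm1$ do not contribute to $\av[|g'|^2-|g|^2]$. Dropping the first two terms, integrating by parts and using (\ref{vprime}), we obtain
$$
\av\big[|g'|^2-|g|^2\big]=\av\big[\sin^2\tau\,|w'|^2\big]=\frac1\pi\int_{\mathbb R}|v'|^2dy\le\frac{\sqrt2\,d\delta^2}{\eps^{3/2}} .
$$

It remains to return to $g_k(\theta)=\Phi(\cos\theta,\sqrt h\sin\theta)$. Since $\Phi$ is homogeneous of degree $-1$, we have $g_k(\theta)=\rho^{-1}g(\tau)$, and Euler's identity gives
$$
|g_k|^2+|g_k'|^2=|\partial_1\Phi|^2+h|\partial_2\Phi|^2\le|\nabla\Phi|^2=\rho^{-4}(|g|^2+|g'|^2).
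$$
By (\ref{polar}) and $h\ge2/3$, we conclude that
$$
\av\big[|g_k'|^2-2|g_k|^2\big]\le h^{-3/2}\,\av\big[|g'|^2+(1-3h)|g|^2\big]\le\frac{\sqrt2\,d\delta^2}{\alpha^{3/2}} .
$$
Multiply by $2h_k$, sum over $k\ge2$, and use $0\le\delta\le1-\alpha$.
\end{proof}

\begin{lemma}\label{E3}
We have $\alpha^{3/2}E_3\le e^2s^2$.
\end{lemma}

\begin{proof}
Let $Y=\sum_{k\ge2}z_kX_k$ with $\sum|z_k|^2=1$. Fix $\tau$, write $C=\cos\tau$, $S=\sin\tau$ and $J_t=SX_1+tY$, and consider the entire function
$$
D(t)=\det(C+iJ_t)\exp(-iC\tr J_t).
$$
An eigenvalue $\mu$ of $J_t$ satisfies $|\mu|^2\le S^2+|t|^2$, and so
$$
|C+i\mu|^2\le1+|t|^2-2C\im\mu\le\exp(|t|^2-2C\im\mu).
$$
Therefore $|D(t)|^2\le e^{d|t|^2}$. The function $e^{-1/2}D(t/\sqrt d)=\sum\gamma_jt^j$ is then bounded by one on the unit disc, so that $|2\gamma_0\gamma_2-\gamma_1^2|\le\sum|\gamma_j|^2\le1$. This means that
\begin{equation}\label{hessian}
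\big|\tr\big(Y(C+iSX_1)^{-1}\big)^2\big|=|(\log D)''(0)|\le\frac{ed}{|D(0)|^2}.
\end{equation}

The number $|D(0)|^2$ is the product, over the eigenvalues $x+iy$ of $X_1$, of
$$
\chi=\big(C^2+S^2(x^2+y^2)-u\big)e^u,\qquad u=2CSy .
$$
By (\ref{cluster}), we have $y^2\le x^2\le1-y^2$, and hence $u^2\le y^2\le1/2$. We claim that
\begin{equation}\label{chi}
\chi\ge1-(1-C^2/2)(1-x^2+y^2).
\end{equation}
Both sides are affine in $x^2$, so we check the endpoints. For $x^2=1-y^2$, we have $\chi=(1-u)e^u\ge1-u^2\ge1-y^2$, which suffices. For $x^2=y^2$, we need $\chi\ge C^2/2$. If $u\ge0$, this follows from $\chi=\big(C^2/2+2(Sy-C/2)^2\big)e^u$. If $u<0$, it follows from $\chi\ge C^2(1-u)e^u\ge C^2(1-u^2)$.

The numbers $1-x^2+y^2$ lie in $[0,1]$ and add up to $\delta$. Multiplying the inequalities (\ref{chi}), we get
$$
|D(0)|^2\ge1-(1-C^2/2)\delta\ge\eps S^2+\alpha_1C^2,\qquad \alpha_1=\frac{1+\alpha}2 .
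$$
By (\ref{polar}) and (\ref{hessian}), it follows that
$$
|\tr YRYR|\le\frac{ed}{\alpha\sin^2\theta+\alpha_1\cos^2\theta}.
$$
By polarization, the same bound holds for $|\tr X_kRX_\ell R|$ with $k,\ell\ge2$. The mean of $(\alpha\sin^2\theta+\alpha_1\cos^2\theta)^{-2}$ is $(\alpha+\alpha_1)/(2(\alpha\alpha_1)^{3/2})$. This is at most $\alpha^{-3/2}$, since $\alpha+\alpha_1=3\alpha_1-1\le2\alpha_1^{3/2}$. Hence $E_3\le\eta^2e^2d^2\alpha^{-3/2}$.
\end{proof}

\section{Schmidt numbers and decomposability}

\begin{theorem}\label{main}
For $d\ge5$, every PPT state in $M_d\ot M_d$ has Schmidt number at most $d-1$.
\end{theorem}

\begin{proof}
Suppose not. By Proposition \ref{normal}, we are in the situation of Section 4. Proposition \ref{second} and Lemmas \ref{E1}, \ref{E2} and \ref{E3} give
\begin{equation}\label{final}
\big(\tfrac74(d^2+m^2)-\tfrac92d\big)\,\alpha^{3/2}\le\Delta,
\end{equation}
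where
$$
\Delta=\tfrac12(1+s-\eta-\alpha/2)^2+2\sqrt2\,s(1-\alpha)^2+e^2s^2 .
$$
We show that this contradicts Lemma \ref{param}.

First let $d\ge6$. The coefficient in (\ref{final}) is at least $d^2$, so $d^4\alpha^3\le\Delta^2$. We have
$$
\Delta\le\tfrac12(1+s)^2+2\sqrt2\,s(1-0.45s)+e^2s^2\le\tfrac12+4s+7s^2 .
$$
Since $s\le1.2$, it follows that
$$
\Delta^2\le0.25+4s+23s^2+56s^3+49s^4\le0.25+4s+23s^2+115s^3 .
$$
On the other hand, $d^4\alpha^3\ge d(0.42+0.45ds)^3$, and so
$$
d^4\alpha^3\ge6(0.42+2.7s)^3\ge0.44+8s+55s^2+118s^3>\Delta^2 .
$$

Now let $d=5$. Then $m$ is odd, so the coefficient in (\ref{final}) is at least $23$, and $529\alpha^3\le\Delta^2$. Using $s-\eta=0.8s$, $\alpha\ge0.082+0.35s$ and $s\le1.25$, we get
\begin{align*}
\Delta&\le\tfrac12(0.959+0.625s)^2+2\sqrt2\,s(0.918-0.35s)^2+e^2s^2\\
&\le(0.46+0.6s+0.2s^2)+(2.4s-1.38s^2)+7.39s^2\\
&\le0.46+3s+6.25s^2 .
\end{align*}
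Squaring this, and cubing the bound for $\alpha$ in Lemma \ref{param}, we obtain
\begin{align*}
\Delta^2&\le0.22+2.76s+14.75s^2+37.5s^3+39.1s^4,\\
529\alpha^3&\ge0.29+3.7s+17.4s^2+35.9s^3+31.1s^4+11.8s^5 .
\end{align*}
Therefore
$$
529\alpha^3-\Delta^2\ge0.07+s^2(2.65-1.6s-8s^2+11.8s^3).
$$
The last factor is positive, because $s\le0.4+s^3$ and $s^2\le0.15+s^3$ for $s\ge0$. This is again a contradiction.
\end{proof}

The conclusion of Theorem \ref{main} is known for $d=2$ by \cite{stormer}, for $d=3$ by \cite{YLT}, and for $d=4$ by \cite[Theorem 1]{lee} or \cite[Theorem I]{DRS}. These results are used only for the cases $c\le4$ and $d\le4$ of the next two corollaries.

\begin{corollary}\label{bilinear}
Suppose that $c=ab\ge2$. Then the following hold:
\begin{enumerate}
\item[(i)] Every state $\varrho\in M_A\ot M_B\ot M_C$ with $\varrho^{\Gamma_C}\ge0$ belongs to $\mathbb S_{a,b,c-1}$.
\item[(ii)] Every $(a,b,c-1)$-positive bi-linear map $\phi:M_A\times M_B\to M_C$ is decomposable. More precisely, $\phi=\phi_0+\ttt\circ\phi_1$ with $\phi_0$ and $\phi_1$ completely positive.
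\end{enumerate}
\end{corollary}

\begin{proof}
We have $\SR(\xi)\le(a,b,c-1)$ exactly when $\xi$ has Schmidt rank at most $c-1$ for the bi-partition $AB$-$C$. This gives (i). The cone $\{Q_0+Q_1^{\Gamma_C}:Q_i\ge0\}$ is closed, since the trace of the sum bounds both $Q_i$. It is therefore the dual of the cone of states in (i). By (i) and Theorem \ref{dual}, it contains $C_\phi$.
\end{proof}

Taking $b=1$, we get the statement for linear maps.

\begin{corollary}
For each $d\ge2$, every $(d-1)$-positive linear map from $M_d$ into $M_d$ is decomposable.
\end{corollary}

\section{Examples}

We now take $a=b=c=d\ge3$ and look for indecomposable maps with high positivity. We use the idea of Johnston and Lovitz \cite{JL}, who perturb a bi-partite state of small rank whose partial transpose is positive definite. Here all three partial transposes must be definite at once, and the next lemma allows this with rank about $3d^2/2$. Put
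$$
(n_1,n_2)=\begin{cases}\big(\frac{d^2-1}2,\frac{d^2-1}2\big),& d\text{ odd},\\[2pt]
\big(\frac{d^2+d-2}2,\frac{d^2-d}2\big),& d\text{ even}.\end{cases}
$$

\begin{lemma}\label{poly}
There are polynomials $x_1,\dots,x_d$ of degree at most $n_1$ and $y_1,\dots,y_d$ of degree at most $n_2$ in one variable $t$, such that the $d^2$ products $x_iy_j$ are linearly independent.
\end{lemma}

\begin{proof}
Put $k=\lceil d/2\rceil$, $u=t^k$ and $y_j=u^{j-1}$. If $d$ is even, take for the $x_i$ the monomials $t^j$ and $u^dt^j$ with $0\le j<k$. The products are distinct monomials.

If $d=2k-1$, take $u^{d-1}$ together with $t^j$ and $u^{d-2}t^j+u^{2j-2}$ for $1\le j<k$. A linear relation among the products has the form
$$
P_0u^{d-1}+\sum_{j=1}^{k-1}\big(P_jt^j+Q_j(u^{d-2}t^j+u^{2j-2})\big)=0,
$$
with $P_j,Q_j\in\mathbb C[u]$ of degree less than $d$. Since $1,t,\dots,t^{k-1}$ are independent over $\mathbb C[u]$, we have $P_j=-u^{d-2}Q_j$ for $j\ge1$, and so $\deg Q_j\le1$. The summands of the remaining relation $P_0u^{d-1}+\sum Q_ju^{2j-2}=0$ now involve disjoint sets of powers of $u$. Hence they all vanish.
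\end{proof}

For $d\ge5$, let $\mathcal T_d$ be the set of triplets $(p,q,r)\in\{1,\dots,d\}^3$ with $p+q+r\le3d-2$. For $d=3,4$, let it be the set of those with $\min\{p,q,r\}\le d-2$.

\begin{theorem}\label{example}
Let $d\ge3$. Then the following hold:
\begin{enumerate}
\item[(i)] There is a nonzero fully PPT state in $M_d\ot M_d\ot M_d$ whose range contains no nonzero $\xi$ with $\SR(\xi)\le(p,q,r)$ for any $(p,q,r)\in\mathcal T_d$.
\item[(ii)] There is an indecomposable bi-linear map $M_d\times M_d\to M_d$ which is $(p,q,r)$-positive for every $(p,q,r)\in\mathcal T_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider $\mathbb C^d$-valued polynomials $x(t),y(t),z(t)$ of degrees at most $n_1,n_1,n_2$. For each two of them, linear independence of the $d^2$ products of their components is a Zariski open condition. It is nonempty by Lemma \ref{poly}, since $n_2\le n_1$. So we may choose $x,y,z$ satisfying all three conditions. Put $\xi_t=x(t)\ot y(t)\ot z(t)$, and let $\sigma$ be the area integral of $\proj{\xi_t}$ over the unit disc.

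The matrix $\sigma^{\Gamma_A}$ is the Gram matrix of the $d^3$ functions $\bar x_iy_jz_k$. The monomials $\bar t^{\,j}t^\ell$ are linearly independent, and so are each of the families $\{x_i\}$ and $\{y_jz_k\}$. Hence $\sigma^{\Gamma_A}$ is positive definite, and the same holds for $\Gamma_B$ and $\Gamma_C$. Since $\xi_t$ has degree at most $2n_1+n_2$, we may write $\sigma=V_0V_0^*$ with a $d^3\times N$ matrix $V_0$, where
$$
N=2n_1+n_2+1=\begin{cases}(3d^2-1)/2,& d\text{ odd},\\ (3d^2+d-2)/2,& d\text{ even}.\end{cases}
$$

The vectors with $\SR(\xi)\le(p,q,r)$ form an algebraic cone. Choosing the three subspaces first, we see that its dimension is at most
$$
pqr+p(d-p)+q(d-q)+r(d-r).
$$
For $(d-2,d,d)$, the codimension is thus at least $2d^2-2d+4$, which is at least $N$ for all $d\ge3$. For $(d-1,d-1,d)$, it is at least $2d^2-3d+2$. The difference between this number and $N$ is $(d-1)(d-5)/2$ for odd $d$ and $(d-1)(d-6)/2$ for even $d$, so it is nonnegative for $d\ge5$. Therefore the union $\mathcal Z$ of these cones over $\mathcal T_d$ has codimension at least $N$.

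A general $N$-dimensional subspace meets an algebraic cone of codimension at least $N$ only at zero \cite[Lecture 11]{harris}. So there are matrices $V$ arbitrarily close to $V_0$ whose range meets $\mathcal Z$ only at zero. If $V$ is close enough, then $\varrho=VV^*$ is still fully PPT. This proves (i).

Let $\Pi$ be the projection onto the kernel of $\varrho$. The minimum $\mu$ of $\lan\xi|\Pi|\xi\ran$ over unit vectors in $\mathcal Z$ is positive by compactness. Define $\phi$ by $C_\phi=(\Pi-\mu I)^\ttt$. By Theorem \ref{dual}, it is $(p,q,r)$-positive for every triplet in $\mathcal T_d$. It is indecomposable because $\tr(C_\phi\varrho^\ttt)=-\mu\tr\varrho<0$.
\end{proof}

Every vector in every pure state decomposition of this $\varrho$ has Schmidt rank at least $d-1$ for all three bi-partitions. Thus its genuine multi-partite Schmidt number, the quantity asked about in \cite{HLLM}, is at least $d-1$. The map $\phi$ is an indecomposable witness for genuine entanglement in the sense of \cite[Corollary 5.3]{HK}.

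\section{Discussion}

By Theorem \ref{main} and \cite{JL}, the largest Schmidt number of a PPT state in $M_d\ot M_d$ lies between $d-\lfloor\sqrt{2d-1}\rfloor$ and $d-1$. The upper bound is attained for $d=3$ and $d=4$ \cite{horodecki,singh}. We do not know whether it is attained for any $d\ge5$.

We have not answered the question of Han and Kye for all sizes of matrices. For $a=b=c=d\ge5$, Theorem \ref{example} leaves, up to permutation, the single nontrivial triplet $(d-1,d,d)$. It would force decomposability if Theorem \ref{main} extended to $M_d\ot M_{d^2}$. Our proof uses square matrices from the start, in showing that a witness has only one negative direction. Any extension to rectangular systems must also exclude $d=2$, because $2\ot4$ PPT entangled states exist \cite{horodecki}.

Finally, the states and maps in Theorem \ref{example} come from generic choices. It would be useful to have closed formulas for them, as in the three qubit examples of \cite{HK}.

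\end{document}
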